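\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\p}{\mathbf p}
\newcommand{\dd}{\mathbf d}
\newcommand{\bC}{\mathbf C}
\newcommand{\cG}{\mathcal G}
\newcommand{\sG}{\mathsf G}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\half}{\tfrac12}

\title{Stable and multiplicative graphs: distributions and line-breaking construction of all components at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The scaling limit of a critical random graph is an infinite sequence of measured metric spaces. For the $\alpha$-stable graph, Goldschmidt, Haas and S\'enizergues described one of these spaces conditionally on its mass and surplus. We remove both the conditioning and the restriction to the stable case. We (1) compute the law of the kernel and of the marginals of the entire limit graph, and give a line-breaking construction, for every parameter in the Aldous--Limic entrance boundary; (2) prove that the stable graph is a Poisson mixture of these graphs, and deduce that with probability $\sqrt{2/(\alpha+1)}$ none of its components has surplus greater than one; and (3) generate the entire stable graph by an algorithm of Marchal type, and by a line-breaking construction that uses only Dirichlet and Mittag-Leffler variables.
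\end{abstract}

\section{Introduction and main results}

\subsection{Motivation}\label{sec:motivation}

This paper is about the law of the scaling limit of a critical random graph taken as a whole, rather than one component at a time. We start with the discrete model. Take weights $c_1\ge c_2\ge\dots\ge0$, finitely many of them non-zero, and $b>0$. Independently, join distinct vertices $i,j$ by a Poisson$(c_ic_j/b)$ number of edges and put a Poisson$(c_j^2/2b)$ number of loops at $j$. Setting $\tau=\sum_jc_j^2-b$, we call $\p=(0,\tau,\mathbf c)$ a \emph{finite parameter}.

A \emph{continuum parameter} is a triple $\p=(\kappa,\tau,\mathbf c)$ with $\kappa\ge0$, $\tau\in\R$ and $c_1\ge c_2\ge\dots\ge0$, such that
\[
\sum_jc_j^3<\infty,\qquad\text{and}\qquad \kappa>0\ \text{ or }\ \sum_jc_j^2=\infty .
\]
These triples index the entrance boundary of the multiplicative coalescent \cite{A97,AL}. By convergence of parameters we mean convergence of $\tau$ together with weak convergence of the finite measure $\mathfrak m_\p=\kappa\delta_0+\sum_jc_j^3\delta_{c_j}$. To each continuum parameter corresponds a scaling limit $\bC^\p=(C_1,C_2,\dots)$, the \emph{continuum multiplicative graph} \cite{BHS,BDW1,BDW2}. The case $\mathbf c=0$ gives the limit of the Erd\H os--R\'enyi graph \cite{ABG12}. The case $\kappa=0$ contains the limits found in \cite{BDHS} for percolation on heavy-tailed configuration models.

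A second family of limits, the $\alpha$-stable graphs with $1<\alpha<2$, comes from critical graphs with i.i.d.\ power-law degrees \cite{CKG}. Goldschmidt, Haas and S\'enizergues \cite{GHS} studied one component of the stable graph, \emph{given its mass and its surplus}. They found the law of its marginals, showed that these grow by Marchal's algorithm \cite{Marchal}, and gave a line-breaking construction. The joint law of the masses and surpluses is an input to their description, specified through the excursions of a tilted L\'evy process. They also raise two problems \cite[Section 1.3]{GHS}: to obtain similar results for the limits of \cite{BDHS}, and to prove that the stable graph is an annealed version of those limits. We describe all the components jointly, without conditioning, and solve both problems.

\subsection{Main results}

\subsubsection{The marginals of the whole graph}

The total mass of $\bC^\p$ is infinite, so we sample it by a Poisson process of intensity $\mu(dx)\,dt$, where $\mu$ is the mass measure. We call $t>0$ the \emph{label} of the sample point $x$. Fix $\lambda\ge0$. In each component take the smallest closed connected set containing all the cycles and all the sample points with label at most $\lambda$, and discard it if it is empty, a point or a circle. The union $\cG(\lambda)$ of the remaining sets is the \emph{marginal} at time $\lambda$. Thus $\cG(0)$ is the \emph{kernel} of the \emph{complex part}, the union of the components with surplus at least $2$. Marginals for finite parameters are defined in Section~\ref{sec:finite}.

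A \emph{metric multigraph} is a finite multigraph with positive edge-lengths and no vertex of degree $0$ or $2$. It may be empty or disconnected, and its \emph{shape} is the underlying unlabelled multigraph. We write $n$ for its number of leaves, $\dd=(d_1,\dots,d_v)$ for the degrees of its internal vertices, and $L$ for its total length.

Our reference measure $\Lambda$ is the following. Take $k$ numbered and oriented segments, with lengths distributed according to Lebesgue measure. Glue their $2k$ end-points according to a partition with no block of size $2$. Sum over the partitions, divide by $2^kk!$, and sum over $k\ge0$. Equivalently, a shape $G$ carries Lebesgue measure on its edge-lengths divided by
\[
|\Aut(G)|=|\mathrm{Sym}(G)|\,2^{\mathrm{sl}(G)}\prod_e\mathrm{mult}(e)!.
\]
Here $\mathrm{sl}$ counts loops, the product is over the multiplicities of the distinct edges, and $\mathrm{Sym}(G)$ is the group of permutations of the vertices, leaves included, that preserve $G$.

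For $\Re q>0$ and $L\ge0$, put $\phi_j=\phi_j(q,L)=1+qc_j+Lc_j^2$ and
\begin{align*}
Z(q,L)&=e^{\kappa(q^3/3-qL)-\tau(q^2/2-L)}\prod_{j\ge1}\phi_j\,e^{-qc_j+(q^2/2-L)c_j^2},\\
P_\dd(q,L)&=\sum_{j_1,\dots,j_v}\ \prod_{i:\,j_i\ge1}\frac{c_{j_i}^{d_i}}{\phi_{j_i}}\prod_{i:\,j_i=0}\kappa\ind{d_i=3}.
\end{align*}
The sum runs over the $v$-tuples of non-negative integers whose non-zero entries are distinct, and $P_\emptyset=1$. We also write
\[
D^{1/2}f(L)=-\frac1{\sqrt\pi}\int_0^\infty f'(L+t)\frac{dt}{\sqrt t},\qquad
\langle f\rangle=\frac1{\mathrm i\sqrt{2\pi}}\int_{a+\mathrm i\R}f(q)\,dq ,
\]
so that $D^{1/2}e^{-zL}=\sqrt z\,e^{-zL}$ when $\Re z>0$. Taking any $a>0$ with $\kappa a+\sum_jc_j^2>\tau$, define
\begin{equation}\label{eq:h}
h^\p_\dd(\lambda,L)=\big\langle e^{-\lambda q}\,D^{1/2}(ZP_\dd)(q,L)\big\rangle ,
\end{equation}
where $D^{1/2}$ acts on the variable $L$.

\begin{theorem}\label{th:marginals}
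Let $\p$ be a finite or continuum parameter and let $\lambda\ge0$. Then $\cG(\lambda)$ is a metric multigraph, and its density with respect to $\Lambda$ is
\[
\lambda^n\,h^\p_\dd(\lambda,L).
\]
Its law is continuous in $\p$ for the total variation distance. For a continuum parameter, $\bC^\p$ is the completion of $\bigcup_\lambda\cG(\lambda)$, component by component.
\end{theorem}

No normalising constant is hidden here, the formula is exact for finite graphs, and compactness of the components is not assumed. Given the degrees, the shape of $\cG(\lambda)$ is a configuration multigraph with no connectivity conditioning. The probability that there is no complex component is $h^\p_\emptyset(0,0)$.

The formula simplifies when the weights form a Poisson process. Consider a branching mechanism
\[
\psi(q)=-\tau_0q+\frac\kappa2q^2+\int_0^\infty(e^{-qx}-1+qx)\,\Pi(dx),\qquad\int (x\wedge x^2)\,\Pi(dx)<\infty,
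\]
with $\tau_0\in\R$, and with $\kappa>0$ or $\int x\,\Pi(dx)=\infty$. Let $\mathbf c$ be the ranked atoms of a Poisson process of intensity $\nu(dx)=x^{-1}\Pi(dx)$, and let
\begin{equation}\label{eq:tau}
\tau=\tau_0+\lim_{\varepsilon\to0}\Big(\sum_{c_j>\varepsilon}c_j^2-\int_{(\varepsilon,\infty)} x\,\Pi(dx)\Big).
\end{equation}
The limit exists almost surely because $\int_0^1x^4\nu(dx)<\infty$, and $\p=(\kappa,\tau,\mathbf c)$ is a continuum parameter. Write $\bC^\psi$ for $\bC^\p$ with this random $\p$.

\begin{theorem}\label{th:mixture}
\textup{(i)} Put $F(q)=\int_0^qu\psi'(u)\,du$ and take $a>0$ with $\psi'(a)>0$. The marginal $\cG(\lambda)$ of $\bC^\psi$ has density $\lambda^nh^\psi_\dd(\lambda,L)$ with respect to $\Lambda$, where
\[
h^\psi_\dd(\lambda,L)=\Big\langle\sqrt{\psi'(q)}\;e^{F(q)-\lambda q-L\psi'(q)}\prod_{i=1}^v(-1)^{d_i-1}\psi^{(d_i-1)}(q)\Big\rangle .
\]
\textup{(ii)} If $\psi(q)=q^\alpha$ with $1<\alpha<2$, then $\bC^\psi$ is distributed as the $\alpha$-stable graph.
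\end{theorem}

By the $2$-stable graph we mean $\bC^\psi$ for $\psi(q)=q^2$. Up to scaling constants, this is the limit of the Erd\H os--R\'enyi graph at its critical point. For $1<\alpha\le2$ put
\[
\theta=\frac\alpha{\alpha+1},\qquad\beta=\frac{\alpha-1}{\alpha+1},\qquad\gamma=\frac{\theta^\beta}\alpha .
\]
As in \cite{GHS}, let $w_2=\alpha-1$ and $w_k=(k-1-\alpha)w_{k-1}$ for $k\ge3$. For a shape $G$, let $w(G)=\prod_iw_{d_i-1}$. The Mittag-Leffler laws $\mathrm{ML}$ are recalled in the appendix.

\begin{cor}\label{cor:kernel}
Let $1<\alpha\le2$. Let $\mathsf K$ be the shape of the kernel of the entire $\alpha$-stable graph, and let $\mathsf r$ be its excess, the number of edges minus the number of vertices. For every multigraph $K$ with all degrees at least $3$ and with excess $r$,
\[
\PP(\mathsf K=K)=\sqrt{\frac{2\pi}{\alpha+1}}\;\frac{w(K)}{|\Aut(K)|\,(\alpha+1)^r\,\Gamma(r+\half)}.
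\]
In particular there is no complex component with probability $\sqrt{2/(\alpha+1)}$, and
\[
\PP(\mathsf r=r)=[u^{2r}]\left(\frac{\alpha u^2}{(1-u)^{\alpha+1}-1+(\alpha+1)u}\right)^{r+1/2}.
\]
Given $\mathsf r=r\ge1$, the mass of the complex part is distributed as the independent product $\theta^\theta\cdot\mathrm{Beta}\big(\frac r\theta,\frac1{2\theta}\big)\cdot\mathrm{ML}(\theta,r+\half)$.
\end{cor}

\subsubsection{Construction 1: Marchal's algorithm with immigration}

Let $0=t_0<t_1<\dots$ consist of $0$ and the jump times of $\lambda\mapsto\cG(\lambda)$. Write $\cG_k=\cG(t_k)$, and let $\sG_k$ be its shape. A \emph{lollipop} is a loop with one pendant edge. Given a shape with $n$ leaves, consider the following moves:
\begin{itemize}
\item attach a pendant edge to an internal vertex of degree $d$, with weight $d-1-\alpha$ for each such vertex;
\item attach a pendant edge to the middle of an edge, with weight $\alpha-1$ for each edge;
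\item create a new component which is a lollipop, with weight $(\alpha-1)/2$;
\item create a new component which is a single edge, with weight $n+1$.
\end{itemize}
The first two moves are Marchal's.

\begin{theorem}\label{th:Marchal}
For the $\alpha$-stable graph with $1<\alpha\le2$, the sequence $(\sG_k)_{k\ge0}$ is the Markov chain which starts from $\mathsf K$ and makes each move with probability proportional to its weight.

Let $\alpha<2$. Give each leaf of $\sG_k$ mass $(k/\theta)^{-\theta}$ and each edge length $\alpha^{-1}(k/\theta)^{-\beta}$. Then, almost surely, each component converges for the Gromov--Hausdorff--Prokhorov topology to the component of the stable graph containing it.
\end{theorem}

\subsubsection{Construction 2: line-breaking}

Let $h$ be $h^\p$ for a continuum parameter, or $h^\psi$. Start at time $0$ from a leafless metric multigraph with density $h_\dd(0,L)$. Suppose that the current time is $t_k$ and that the current graph has degrees $\dd$ and length $L$. Choose the next time $t>t_k$, a segment of length $\ell>0$, and one of the actions below. The joint density with respect to $dt\,d\ell$ is the entry on the right divided by $h_\dd(t_k,L)$.
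\begin{center}
\begin{tabular}{ll}
Glue one end to the $i$th internal vertex: & $h_{\dd+\mathbf e_i}(t,L+\ell)$\\[2pt]
Glue one end to a uniform point of the graph: & $L\,h_{(\dd,3)}(t,L+\ell)$\\[2pt]
Glue one end to a uniform point of the segment itself: & $\frac\ell2\,h_{(\dd,3)}(t,L+\ell)$\\[2pt]
Leave the segment unglued: & $t\,h_\dd(t,L+\ell)$
\end{tabular}
\end{center}
Here $\dd+\mathbf e_i$ is $\dd$ with $d_i$ increased by $1$, and $(\dd,3)$ is $\dd$ with an extra entry $3$.

\begin{theorem}\label{th:LBgeneral}
These densities almost surely have total mass one, and the resulting sequence is distributed as $(t_k,\cG_k)_{k\ge0}$. Hence the completion of the union of the graphs is a version of $\bC^\p$, respectively $\bC^\psi$. On each component, the mass measure is the limit of $t_k^{-1}$ times the counting measure on the leaves.
\end{theorem}

In the stable case the contour integrals can be eliminated. Let $(R_m)_{m\ge0}$ be the Markov chain, independent of $\mathsf K$, such that
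\[
R_m\sim\mathrm{ML}(\beta,m+\half),\qquad B_m:=\frac{R_m}{R_{m+1}}\sim\mathrm{Beta}\Big(\frac{m+1/2}\beta+1,\ \frac2{\alpha-1}\Big),
\]
with $B_m$ independent of $R_{m+1}$. We build metric multigraphs $\mathcal H_k$ and measures $\eta_k$ on $\mathcal H_k\sqcup\{*,\circ\}$, where $*$ and $\circ$ are two extra points. The measure $\eta_k$ is the length measure plus atoms at $*$, at $\circ$ and at the internal vertices.

To start, split $\gamma R_{\mathsf r}$ according to a Dirichlet vector with parameter $1$ for each edge of $\mathsf K$, $\frac{d-1-\alpha}{\alpha-1}$ for each vertex of degree $d$, $\frac1{\alpha-1}$ for $*$, and $\half$ for $\circ$. This gives the edge-lengths of $\mathcal H_0$ and the atoms of $\eta_0$. To pass from $k$ to $k+1$, set $m=\mathsf r+k$ and use fresh randomness as follows.
\begin{enumerate}
\item Choose a point $x$ with law proportional to $\eta_k$.
\item If $x=\circ$, remove a $\mathrm{Beta}(1,\half)$ fraction of the atom at $\circ$, create a circle whose length is the removed mass, and redefine $x$ to be a point of this circle.
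\item Split $\gamma(R_{m+1}-R_m)$ into $(\ell,\ell',\ell'')$ according to $\mathrm{Dir}\big(1,\frac{2-\alpha}{\alpha-1},\frac1{\alpha-1}\big)$. Glue a segment of length $\ell$ at $x$, or leave it unglued if $x=*$. Add $\ell'\delta_x+\ell''\delta_*$ to the atoms.
\end{enumerate}

\begin{theorem}\label{th:LBstable}
For $1<\alpha\le2$, the sequence $(\mathcal H_k)_{k\ge0}$ is distributed as the sequence $(\cG_k)_{k\ge0}$ of marginals of the $\alpha$-stable graph. In particular, the completion of $\bigcup_k\mathcal H_k$ is a version of the entire $\alpha$-stable graph.
\end{theorem}

\subsection{The Brownian case, and other related work}

For the Erd\H os--R\'enyi graph, Janson, Knuth, \L uczak and Pittel \cite{JKLP} found the limit law of the kernel in terms of an Airy-type integral, and in particular the probability $\sqrt{2/3}$ of having no complex component. This corresponds to $\mathbf c=0$ and $\lambda=0$ in Theorem~\ref{th:marginals}, and to $\alpha=2$ in the first two formulas of Corollary~\ref{cor:kernel}. De Panafieu and Ravelomanana \cite{PR} extended their method to finitely many vertex types, where the kernel is still cubic. Weighted kernel expansions for inhomogeneous graphs also appear in \cite{HS}. The use of Gaussian integrals to count graphs is an old idea; see for instance \cite{FSS}.

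Line-breaking goes back to Aldous \cite{A91}. For a single component with given mass and surplus, it is due to Addario-Berry, Broutin and Goldschmidt \cite{ABG10} in the Brownian case and to \cite{GHS} in the stable case. The device of storing spare length in atoms, driven by a Mittag-Leffler chain, is that of Goldschmidt and Haas \cite{GH}; Goldschmidt and Hill \cite{GHi} give another construction of the stable trees. To our knowledge, Theorems~\ref{th:Marchal} and~\ref{th:LBstable} are new even for $\alpha=2$.

Beyond the stable case, the closest work is that of Blanc-Renaudie \cite{BR}. He builds one connected graph, with prescribed surplus and prescribed hub weights, by biasing an inhomogeneous continuum random tree and gluing pairs of leaves. The marginals of those trees were computed by Aldous and Pitman \cite{AP}. Wang \cite{Wang} proved that stable trees are mixtures of them, which is the analogue for trees of Theorem~\ref{th:mixture}(ii). Growing a space from a Poisson sample of leaves is an idea we take from the theory of L\'evy trees \cite{DW}.

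\subsection{Perspectives}

We obtain an elementary form of the constructions only for $\psi(q)=q^\alpha$. Elsewhere, including at the other points of the stable critical window, the transition densities remain ratios of contour integrals. It would be interesting to find a positive probabilistic representation of \eqref{eq:h}.

\subsection{Organisation of the paper}

Section~\ref{sec:background} sets up the finite model and states the results that we quote. Section~\ref{sec:marginals} proves Theorems~\ref{th:marginals} and~\ref{th:mixture}(i). Section~\ref{sec:constructions} treats the constructions, Corollary~\ref{cor:kernel} and Theorem~\ref{th:mixture}(ii). The main theorems of \cite{GHS} are used only in Section~\ref{sec:ident}. An appendix collects facts on the classical distributions.

\section{The multiplicative and stable graphs}\label{sec:background}

\subsection{Finite graphs with edge-lengths}\label{sec:finite}

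Let $\p$ be finite, $V=\{j:c_j>0\}$ and $b=\sum_jc_j^2-\tau$. Let $\zeta$ be the measure on $V\sqcup(0,\infty)$ which gives mass $c_j$ to $j$ and is Lebesgue measure on the half-line. Take a Poisson process of intensity $\half\zeta(dx)\zeta(dy)e^{-b\ell}d\ell$, and regard each atom $(x,y,\ell)$ as an edge of length $\ell$ between $x$ and $y$. The end-points in $(0,\infty)$ are the \emph{leaves}, labelled by their values. At time $\lambda$ we keep the edges that have no label greater than $\lambda$.

The edges within $V$ form the multigraph of Section~\ref{sec:motivation}. The points where leaves are attached form a Poisson sample of the measure $\sum_j(c_j/b)\delta_j$. The edge-lengths are i.i.d.\ $\mathrm{Exp}(b)$ and independent of the rest.

A \emph{core} is a set of edges in which no vertex of $V$ has degree $1$ and no component is a cycle. A union of cores is a core. We define $\cG(\lambda)$ to be the largest core at time $\lambda$, with its vertices of degree $2$ suppressed. Given $\cG(\lambda)$, the labels of its leaves are independent and uniform on $(0,\lambda)$. For $\lambda'<\lambda$, the labelled graph $\cG(\lambda')$ is a function of the labelled graph $\cG(\lambda)$, and this function does not depend on $\p$.

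\subsection{The continuum multiplicative graphs}

For any parameter, let $\sigma_k=\sum_jc_j^k$ and
\[
\Psi(u)=\frac\kappa2u^2-\tau u+\sum_jc_j(e^{-uc_j}-1+uc_j).
\]

\begin{theorem}[\cite{AL,BHS,BDW1,BDW2}]\label{th:known}
Let $\p$ be a continuum parameter. There are finite parameters $\p^N\to\p$ with the following property. Equip the components of the multigraph on $V$ with the graph distance divided by $b$ and with the measure $\sum_j(c_j/b)\delta_j$, and rank them by mass. Then they converge in distribution to $\bC^\p$ for the product Gromov--Prokhorov topology. The limiting masses are positive and square-summable.
\end{theorem}

Under Grey's condition $\int^\infty du/\Psi(u)<\infty$, which holds whenever $\kappa>0$, this follows from the Gromov--Hausdorff--Prokhorov convergence of \cite{BDW2}. Their parameters $(\alpha,\beta,\kappa)$ are our $(-\tau,\kappa,1)$. For $\kappa=0$ it follows from \cite[Theorem 1.8]{BHS} for the normalised components and from \cite{AL} for the masses. Any joint subsequential limit may be taken there, since Theorem~\ref{th:marginals} determines its law. We always represent a component as a complete space whose measure has full support.

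Under Grey's condition, $\bC^\p$ is built in \cite{BDW1} from the process
\[
Y_t=\sqrt\kappa\,\mathsf B_t-\frac\kappa2t^2+\tau t+\sum_jc_j\big(\ind{E_j\le t}-c_jt\big),
\]
where the Brownian motion $\mathsf B$ and the $E_j\sim\mathrm{Exp}(c_j)$ are independent. Each excursion of $Y$ above its infimum codes a tree. Each point of a unit-rate Poisson process under that excursion glues a new leaf to one of its ancestors. So the masses are the excursion lengths, and the surpluses are the numbers of Poisson points.

\subsection{The stable graph}\label{sec:stable}

Let $1<\alpha<2$, and let $\xi$ be the spectrally positive L\'evy process with Laplace exponent $q^\alpha$. Define $\tilde\xi$ on $[0,t]$ by tilting the law of $\xi$ by $\exp\big(-\int_0^ts\,d\xi_s-t^{\alpha+1}/(\alpha+1)\big)$. The masses and surpluses of the stable graph are read from $\tilde\xi$ just as they are from $Y$ above.\footnote{In \cite{CKG} the Poisson rate is the inverse of the mean degree. The rescaling of time and space which turns their process into $\tilde\xi$ divides areas by the mean degree, so the rate becomes $1$. This corrects the rate $A_\alpha^{-1}$ printed in \cite[Section 2.2]{GHS}.} Given the masses $M_i$ and surpluses $s_i$, the components are independent \cite[Theorem 1.2]{CKG}. The $i$th is a copy of a fixed random space $\cG^{s_i}$ of mass one, with distances multiplied by $M_i^{1-1/\alpha}$ and measure multiplied by $M_i$.

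\begin{theorem}[{\cite[Proposition 1.2, Theorems 1.3 and 1.5]{GHS}}]\label{th:GHS}
Start from an edge if $s=0$, from a lollipop if $s=1$, and from a connected leafless shape of surplus $s$ with law proportional to $w/|\Aut|$ if $s\ge2$. Run the algorithm with the first two moves only. When the graph has $n$ leaves, give it the uniform law on its leaves and divide distances by $\alpha n^{1-1/\alpha}$. It converges almost surely to a copy of $\cG^s$ for the Gromov--Hausdorff--Prokhorov topology.
\end{theorem}

The proof in \cite[Section 4.1]{GHS} matches leaves having the same label. It therefore also shows that the rescaled distances between the successive leaves converge to the distances between the root and an i.i.d.\ sample of $\cG^s$.

\section{Distribution of the marginals $\cG(\lambda)$}\label{sec:marginals}

We prove the formula exactly for finite parameters, show that no mass is lost in the limit, and then identify the limit.

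\subsection{Finite parameters}

For $B\subseteq V$ and $z\ge0$, let $Q_B(z)$ be the probability that the marginal at time $z$ is empty in the model with vertex set $B$ and the same value of $b$.

\begin{lem}\label{lem:empty}
With $y=z+\sum_{j\in B}c_j$, we have
\[
Q_B(z)=\Big\langle e^{bq^2/2-yq}\,D^{1/2}\Big[e^{-bL}\prod_{j\in B}\phi_j(q,L)\Big]_{L=0}\Big\rangle .
\]
\end{lem}

\begin{proof}
Forget the lengths and merge all the leaves into a vertex $0$ of weight $c_0=z$. A given multigraph on $B\cup\{0\}$ has probability
\begin{equation}\label{eq:poisson}
\frac{e^{-y^2/2b}}{2^{\mathrm{sl}}\prod\mathrm{mult}!}\prod_{\text{edges }ij}\frac{c_ic_j}b .
\end{equation}
The marginal is empty exactly when the component of $0$ is a tree and every other component is a tree or is unicyclic. Call such multigraphs \emph{good}.

On the right-hand side of the claim, expand $\prod\phi_j=\sum_{I,J}\prod_{I}(qc_j)\prod_J(Lc_j^2)$ over disjoint $I,J\subseteq B$. We have
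\begin{align*}
\big\langle q^{|I|}e^{bq^2/2-yq}\big\rangle&=(-\partial_y)^{|I|}\frac{e^{-y^2/2b}}{\sqrt b}=\frac{e^{-y^2/2b}}{\sqrt b}\sum_{\mathcal M}\Big(-\frac1b\Big)^{|\mathcal M|}\Big(\frac yb\Big)^{|I|-2|\mathcal M|},\\
D^{1/2}\big[L^{|J|}e^{-bL}\big]_{L=0}&=(-\partial_b)^{|J|}\sqrt b=\sqrt b\;b^{-|J|}\sum_\sigma\big(-\half\big)^{\#\text{cycles of }\sigma},
\end{align*}
where $\mathcal M$ runs over the partial matchings of $I$ and $\sigma$ over the permutations of $J$. Expand also each factor $y=\sum_{i\in B\cup\{0\}}c_i$.

The right-hand side becomes $e^{-y^2/2b}$ times a sum over configurations. In a configuration, each $j\in B$ is idle, or is matched, or points to a vertex of $B\cup\{0\}$, or lies in $J$ and points to $\sigma(j)$. Each arrow and each matched pair is an edge $ij$ of weight $c_ic_j/b$. There is an extra factor $-1$ for each matched pair and $-\half$ for each cycle of $\sigma$.

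Each component of a configuration contains exactly one of the following: the vertex $0$, an idle vertex, a matched pair, or an oriented cycle. All its other edges point towards that object, so the underlying multigraph is good. Fix a good multigraph and add up the extra factors, component by component. The component of $0$ gives $1$. Any other tree gives its number of vertices minus its number of edges, which is $1$. The cycle of a unicyclic component lies entirely inside or entirely outside $J$, so it gives $1-\half$ for each orientation. This makes $1$ for a cycle of length at least $3$, and $\half$ for a loop or a double edge. These are the factors in \eqref{eq:poisson}.
\end{proof}

\begin{prop}\label{prop:finite}
If $\p$ is finite, then $\cG(\lambda)$ has density $\lambda^nh^\p_\dd(\lambda,L)$.
\end{prop}

\begin{proof}
A core is described by a metric multigraph $g$, distinct names $j_1,\dots,j_v\in V$ for its internal vertices, and a set $A_2$ of further vertices, of degree $2$, with positions $x_j\in g$. Numbering and orienting the $k$ edges of $g$, which can be done in $2^kk!$ ways, also orders and orients all the edges of the core. So, by the multivariate Mecke formula, the intensity measure of the cores at time $\lambda$ is
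\begin{equation}\label{eq:mecke}
\Lambda(dg)\,\lambda^ne^{-bL}\prod_{i=1}^vc_{j_i}^{d_i}\prod_{j\in A_2}c_j^2\,dx_j .
\end{equation}
Under the associated Palm measure, the remaining edges form an independent copy of the whole model.

Let $A=A_2\cup\{j_1,\dots,j_v\}$. The core is the largest one if and only if the remaining edges have an empty marginal once each of their end-points in $A$ is made into a leaf. This has probability $Q_{V\setminus A}(\lambda+\sum_Ac_j)$. Apply Lemma~\ref{lem:empty}, integrate over the positions, and sum over $A_2$ using $\phi_j(q,t)+Lc_j^2=\phi_j(q,L+t)$. The density of $\cG(\lambda)$ is then
\[
\lambda^n\sum_{j_1,\dots,j_v}\prod_ic_{j_i}^{d_i}\,\Big\langle e^{bq^2/2-(\lambda+\sigma_1)q}\,D^{1/2}\Big[e^{-bL}\prod_{j\notin\{j_1,\dots,j_v\}}\phi_j(q,L)\Big]\Big\rangle .
\]
For a finite parameter $Z=e^{b(q^2/2-L)}\prod_j\phi_je^{-qc_j}$, so this is the claim.
\end{proof}

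\subsection{Passage to the limit}

Put $\rho(a)=\kappa a-\tau+\sum_jac_j^3/(1+ac_j)$. This is continuous in $\p$, non-decreasing in $a$, and positive for large $a$.

\begin{lem}\label{lem:bounds}
Let $q=a+\mathrm iy$ with $a>0$, and let $s=L+y^2/2$. Then
\begin{equation}\label{eq:bound}
|ZP_\dd|+|\partial_L(ZP_\dd)|\le S_\dd\,(1+|q|+L)\,Z(a,s),\qquad Z(a,s)\le Z(a,0)e^{-\rho(a)s},
\end{equation}
where $S_\dd$ is a polynomial in $\kappa,|\tau|,\sigma_3,\sigma_4,\dots$. The function $h^\p_\dd(\lambda,L)$ is well defined, independent of $a$, and continuous in $(\p,\lambda)$. If $\rho(a)>0$, its modulus is at most $C(1+L)e^{-a\lambda-\rho(a)L}$, with $C$ locally bounded in $\p$.
\end{lem}

\begin{proof}
We have $1\le|\phi_j(q,L)|\le\phi_j(a,s)$, as well as $\Re(q^2/2-L)=a^2/2-s$ and $\Re(q^3/3-qL)\le a^3/3-as$. Hence $|Z(q,L)|\le Z(a,s)$. Next,
\[
\partial_L\log Z=\tau-\kappa q-\sum_jc_j^2(1-1/\phi_j)
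\]
has modulus at most $|\tau|+(\kappa+\sigma_3)|q|+\sigma_4L$. Also $|P_\dd|\le\prod_i(\kappa+\sigma_{d_i})$, and $|\partial_LP_\dd|$ is at most $vc_1^2\le v(1+\sigma_3)$ times this bound. This proves the first inequality.

As $s$ goes from $0$ to $\infty$, the derivative $\partial_s\log Z(a,s)$ decreases from $-\rho(a)$ to $\tau-\kappa a-\sigma_2$. This proves the second inequality. It also shows that $Z(a,s)$ decays exponentially in $s$, locally uniformly over the values of $a$ allowed in \eqref{eq:h}. So \eqref{eq:h} converges absolutely, does not depend on $a$ by Cauchy's theorem, and satisfies the stated bound.

Finally, $\log Z+\tau(q^2/2-L)$ is the integral against $\mathfrak m_\p$ of
\[
x^{-3}\big(\log(1+qx+Lx^2)-qx+(q^2/2-L)x^2\big),
\]
which extends continuously to $x=0$ with value $q^3/3-qL$. By inclusion--exclusion over coincidences of indices, $P_\dd$ is a polynomial in the integrals
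\[
\int x^{\sum_{i\in B}d_i-3}(1+qx+Lx^2)^{-|B|}\,\mathfrak m_\p(dx),\qquad\emptyset\ne B\subseteq\{1,\dots,v\}.
\]
Along a convergent sequence of parameters, the measures $\mathfrak m_\p$ have uniformly bounded support. So $Z$, $P_\dd$ and likewise their $L$-derivatives are continuous in $\p$. Dominated convergence finishes the proof.
\end{proof}

\begin{prop}\label{prop:mass}
For every continuum parameter, $\lambda^nh^\p_\dd(\lambda,L)$ is a probability density with respect to $\Lambda$.
\end{prop}

\begin{proof}
Take finite $\p^N\to\p$; we drop $N$ from the notation. By Proposition~\ref{prop:finite} and Lemma~\ref{lem:bounds}, the densities converge, and they are dominated on the graphs with a given number of edges. It remains to prove that the number $|E|$ of edges is tight. Fix $a_0,\varepsilon>0$ such that $\rho(a_0)\ge\varepsilon$ for all large $N$.

Let $e_3(x)=e^x-1-x-x^2/2$ and
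\[
\Phi(u,q,L)=e^{\lambda(u-q)+b(q^2/2-L)}\prod_je^{-qc_j}\big(\phi_j(q,L)+e_3(uc_j)\big).
\]
The sum of $\lambda^ne^{-\lambda q}ZP_\dd$ over the partitions of $2k$ end-points with no block of size $2$ equals $(2k)!\,[u^{2k}]\Phi$. For $k\ge1$, Fubini's theorem and an integration by parts give
\[
\int_0^\infty\frac{L^{k-1}}{\Gamma(k)}D^{1/2}f(L)\,dL=\int_0^\infty\frac{L^{k-3/2}}{\Gamma(k-\half)}f(L)\,dL
\]
whenever $f$ and $f'$ decay exponentially. Therefore
\[
\PP(|E|=k)=\frac{k-\half}{\sqrt\pi}\int_0^\infty L^{-3/2}(2L)^k\big\langle[u^{2k}]\Phi(u,q,L)\big\rangle\,dL ,
\]
and the abscissa $a$ may be chosen separately for each $L$.

The Taylor coefficients of $\Phi(\cdot,a+\mathrm iy,L)$ are dominated by those of $\Phi(\cdot,a,L+y^2/2)$. For $u\ge0$ and $a\ge a_0$ we have $\partial_s\log\Phi(u,a,s)\le-\rho(a)\le-\varepsilon$. Summing the series at $u=\sqrt{2L+2}$ and integrating over $y$, we get
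\begin{equation}\label{eq:tail}
\PP(|E|>K)\le\varepsilon^{-1/2}\int_0^\infty\sup_{k>K}\Big\{\frac k{L^{3/2}}\Big(\frac L{L+1}\Big)^k\Big\}\inf_{a\ge a_0}\Phi\big(\sqrt{2L+2},a,L\big)\,dL .
\end{equation}
The supremum is at most $L^{-1/2}$, because $kx^{k-1}\le1/(1-x)$ on $[0,1)$, and it tends to $0$ as $K\to\infty$. We now bound the infimum, writing $u=\sqrt{2L+2}$.

For bounded $L$, take $a=a_0$. Then $\Phi\le e^{\lambda u}Z(a_0,L)\exp\sum_je_3(uc_j)$, which is bounded uniformly in $N$.

For $u\ge\max(24,4a_0)$, take $a=u-1$. Here $\Psi(u)=bu-\sum_jc_j(1-e^{-uc_j})$. For $s\le u^2/2=L+1$ we have $\phi_j(a,s)+e_3(uc_j)\le e^{uc_j}$, and so $\partial_s\log\Phi(u,a,s)\ge-\Psi'(u)$. Using $\log(1-x)\le-x-x^2/2$,
\begin{align*}
\Phi(u,a,L)\le e^{\Psi'(u)}\,\Phi(u,a,u^2/2)&=e^{\Psi'(u)+\lambda+b(1/2-u)}\prod_je^{c_j}(1-c_je^{-uc_j})\\
&\le\exp\big(\lambda-\Psi(u)+\tfrac32\Psi'(2u)\big).
\end{align*}
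The function $\Psi'$ is concave and non-decreasing, with $\Psi'(0)=-\tau$ and $\Psi'(a_0)\ge\rho(a_0)\ge\varepsilon$. Concavity on $[a_0,2u]$ gives $\Psi'(u/2)\ge\Psi'(2u)/8$, whence $\Psi(u)\ge-|\tau|a_0+u\Psi'(2u)/16$. Thus
\[
\Phi(u,a,L)\le\exp\big(\lambda+|\tau|a_0-\varepsilon(u/16-3/2)\big).
\]
By dominated convergence, \eqref{eq:tail} tends to $0$ as $K\to\infty$, uniformly in large $N$.
\end{proof}

By Scheff\'e's lemma, the law with density $\lambda^nh^\p_\dd$ is continuous in $\p$ for the total variation distance.

\subsection{Identification of the limit}

Fix a continuum parameter $\p$ and take $\p^N$ as in Theorem~\ref{th:known}. Note that $b\to\infty$ along this sequence. Add independent uniform labels in $(0,\lambda)$ to the leaves of a graph with density $\lambda^nh^\p_\dd$. The consistency in $\lambda$ noted in Section~\ref{sec:finite} passes to total variation limits. So Kolmogorov's theorem gives an increasing family $(\widehat\cG(\lambda))_{\lambda\ge0}$ of labelled graphs with these laws. It grows only by grafting trees and by creating components. Let $\widehat\bC$ be the componentwise completion of its union.

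\begin{lem}\label{lem:dense}
Almost surely, the labelled leaves are dense in $\widehat\bC$.
\end{lem}

\begin{proof}
Fix $\lambda_0,K,\varepsilon>0$. Starting from either end, cut each edge of the marginal at time $\lambda_0$ into arcs of length $\varepsilon$, ignoring the remainder. For $\lambda>\lambda_0$, let $\mathcal B_\lambda$ be the event that this marginal has at most $K$ edges and length at most $K$, and that one of the arcs is at distance more than $\varepsilon$ from all the leaves of the marginal at time $\lambda$. By total variation convergence, it suffices to show that $\limsup_N\PP(\mathcal B_\lambda)\to0$ as $\lambda\to\infty$ in the finite models.

Let $\mathcal N$ be the set of vertices of $V$ within distance $\varepsilon$ of a leaf at time $\lambda$. Apply \eqref{eq:mecke} at time $\lambda_0$ and drop the requirement that the core be the largest. Keep only the requirement that no vertex of $\mathcal N$, computed from the remaining edges, lies on the offending arc. The sum over $A_2$ and the positions, multiplied by $e^{-bL}$, is then at most
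\[
e^{-bL}\prod_j\big(1+Lc_j^2-\varepsilon c_j^2\ind{j\in\mathcal N}\big)\le\exp\Big(\tau L-\varepsilon\sum_{j\in\mathcal N}c_j^2\Big).
\]
Hence $\PP(\mathcal B_\lambda)\le C\,\E\exp(-\varepsilon\sum_{\mathcal N}c_j^2)$, with $C$ independent of $N$ and $\lambda$.

Explore the graph at unit speed from its leaves, and let $T_j$ be the time at which $j$ is reached. At time $t$, an unreached vertex $j$ is reached at rate $c_jA(t)$, where $A(t)=\lambda e^{-bt}+\sum_{T_i\le t}c_ie^{-b(t-T_i)}$. Put $U(t)=\int_0^tA$. As in Sellke's construction of epidemics \cite{Sellke}, there are independent $E_j\sim\mathrm{Exp}(c_j)$ such that $j$ is reached when $U$ hits $E_j$. Then $U'=\lambda+W(U)$, where
\[
W(u)=-bu+\sum_jc_j\ind{E_j\le u}=\tau u+\sum_jc_j\big(\ind{E_j\le u}-c_j(u\wedge E_j)\big)-\sum_jc_j^2(u-E_j)^+.
\]
Fix $x>0$. On $[0,x]$, the first sum on the right is a martingale with variance at most $x\sigma_3$, and the second is increasing with mean at most $x^2\sigma_3/2$. So $\inf_{[0,x]}W$ is tight in $N$.

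Consequently $\lambda+W\ge x/\varepsilon$ on $[0,x]$, with a probability that tends to $1$ as $\lambda\to\infty$, uniformly in $N$. On this event $U(\varepsilon)\ge x$, and so $\mathcal N\supseteq\{j:E_j\le x\}$. Finally,
\[
\E\exp\Big(-\varepsilon\sum_jc_j^2\ind{E_j\le x}\Big)\le\exp\Big(-\sum_j(1-e^{-\varepsilon c_j^2})(1-e^{-xc_j})\Big).
\]
As $N\to\infty$, the last sum converges to $\varepsilon\kappa x$ plus the same sum for $\p$. This tends to infinity with $x$ because $\p$ is a continuum parameter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:marginals}]
It remains to identify $\widehat\bC$ and its leaves with $\bC^\p$ and its Poisson sample. Let $\mathcal S(\lambda)$ record the labels and mutual distances of those sample points with label at most $\lambda$ that share their component with another such point. Distances between components are infinite.

In the finite models, the number of edges of $\cG(\lambda)$ and their lengths are tight. An edge of $\cG(\lambda)$ made of $l$ original edges has conditional mean length $l/b$ and variance $l/b^2$. As $b\to\infty$, replacing lengths by graph distances divided by $b$ changes $\mathcal S(\lambda)$ by $o(1)$ in probability. So $\mathcal S(\lambda)$ converges in law to the same function of $\widehat\cG(\lambda)$.

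By Lemma~\ref{lem:dense}, for $\lambda'$ large, every component of $\widehat\cG(\lambda)$ receives a new leaf by time $\lambda'$ with probability close to $1$. The same then holds in the finite models for large $N$. There, given the graph at time $\lambda$, a component of mass at most $\delta$ receives a new leaf with probability at most $\delta\lambda'$. So for small $\delta$, with probability close to $1$, all the components meeting $\cG(\lambda)$ have mass greater than $\delta$, and hence have bounded rank. Theorem~\ref{th:known} now shows that $\mathcal S(\lambda)$ also converges in law to its counterpart for $\bC^\p$.

This holds for every $\lambda$. We may therefore couple $\widehat\bC$ and $\bC^\p$ so that the leaves of the first and the sample points of the second have the same labels and distances. Both sets are dense and the components are complete, so the two spaces are isometric. Since grafting trees and completing create no cycle, the marginals of $\widehat\bC$ are the graphs $\widehat\cG(\lambda)$.
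\end{proof}

\subsection{Poisson weights}

\begin{proof}[Proof of Theorem~\ref{th:mixture}(i)]
We must show that $\E h^\p_\dd=h^\psi_\dd$. Almost surely $\kappa a+\sigma_2-\tau=\kappa a-\tau_0+\int x\,\Pi(dx)\ge\psi'(a)>0$, so the same contour serves for all $\p$.

Put $f(x)=(1+qx+Lx^2)e^{-qx}$. By \eqref{eq:tau}, $Z$ is the almost sure limit of
\[
Z_\varepsilon=\exp\Big(\kappa(q^3/3-qL)+\Big(\int_{(\varepsilon,\infty)} x^2\nu(dx)-\tau_0\Big)(q^2/2-L)\Big)\prod_{c_j>\varepsilon}f(c_j).
\]
The function $f$ is bounded and $f(x)=1-(q^2/2-L)x^2+O(x^3)$ at $0$. The martingale $Z_\varepsilon/\E Z_\varepsilon$ has second absolute moment at most $\exp\int|f-1|^2d\nu<\infty$. Hence
\[
\E Z=\exp\Big(\kappa(q^3/3-qL)-\tau_0(q^2/2-L)+\int\big(f(x)-1+(q^2/2-L)x^2\big)\nu(dx)\Big)=e^{F(q)-L\psi'(q)}.
\]
Indeed, the coefficient of $L$ is $-\psi'(q)$, and the remaining terms vanish at $q=0$ and have derivative $q\psi'(q)$.

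Adding an atom $x$ to $\mathbf c$ adds $x^2$ to $\tau$, and so multiplies $Z$ by $f(x)$. The Mecke formula gives
\[
\E[ZP_\dd]=\E[Z]\prod_i\Big(\kappa\ind{d_i=3}+\int x^{d_i}e^{-qx}\nu(dx)\Big)=e^{F(q)-L\psi'(q)}\prod_i(-1)^{d_i-1}\psi^{(d_i-1)}(q).
\]
Since $\Re\psi'(q)\ge\psi'(a)>0$, the operator $D^{1/2}$ multiplies this by $\sqrt{\psi'(q)}$.

It remains to justify exchanging $\E$ with $D^{1/2}$ and $\langle\cdot\rangle$. Tilting the law of $\mathbf c$ by $Z(a,s)$ gives a Poisson process of intensity $(1+ax+sx^2)e^{-ax}\nu(dx)$. Under this law, the cumulants of $\tau,\sigma_3,\sigma_4,\dots$ are finite and affine in $s$. So $\E[S_\dd Z(a,s)]$ is at most a polynomial in $s$ times $e^{-s\psi'(a)}$, and \eqref{eq:bound} provides the domination.
\end{proof}

\section{Two constructions of the whole graph}\label{sec:constructions}

\subsection{The general line-breaking construction}\label{sec:LB}

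\begin{proof}[Proof of Theorem~\ref{th:LBgeneral}]
Let $\Lambda^{\mathrm{lab}}$ be $\Lambda$ together with Lebesgue measure for the label of each leaf. The labelled graph $\cG(\lambda)$ has density $h_\dd(\lambda,L)\ind{\text{all labels}\le\lambda}$ with respect to $\Lambda^{\mathrm{lab}}$, and it determines the process up to time $\lambda$.

In a labelled graph, consider the leaf with the largest label $t$. Its neighbour is a vertex of degree at least $4$, a vertex of degree $3$ without a loop, a vertex of degree $3$ with a loop, or another leaf. These cases correspond to the four actions, and undoing the action gives the marginal just before time $t$.

Undoing an action is a bijection between graphs with a marked leaf of the given type, and graphs with a marked place of gluing and a new segment. It has Jacobian $1$. It preserves the automorphism groups of the marked graphs, except for the flip of the loop of a lollipop. In the last case, the label of the other leaf ranges freely over $(0,t)$.

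It follows that $\Lambda^{\mathrm{lab}}$ is generated from its leafless part by successive actions at increasing times, with weights $1$, $L$, $\ell/2$ and $t$ respectively, each multiplied by $dt\,d\ell$. Let $\varrho_k$ be the resulting measure on trajectories $(g_0,t_1,g_1,\dots,t_k,g_k)$. Then
\[
\PP\big((\cG_0,t_1,\dots,t_k,\cG_k)\in\cdot\,,\ t_k\le\lambda<t_{k+1}\big)=h_\dd(\lambda,L)\ind{t_k\le\lambda}\,\varrho_k ,
\]
where $\dd$ and $L$ refer to $g_k$. Disintegrate with respect to the trajectory, and let $\lambda\downarrow t_k$ through the rationals. Since $h$ is continuous in $\lambda$,
\begin{equation}\label{eq:traj}
\PP\big((\cG_0,t_1,\dots,t_k,\cG_k)\in\cdot\,\big)=h_\dd(t_k,L)\,\varrho_k .
\end{equation}
Moreover, the conditional probability that $t_{k+1}>\lambda$ is $h_\dd(\lambda,L)/h_\dd(t_k,L)=O(e^{-a\lambda})$, so every $t_k$ is finite. Dividing \eqref{eq:traj} for $k+1$ by \eqref{eq:traj} for $k$ gives the stated transitions. The last two assertions follow from Theorem~\ref{th:marginals} and the law of large numbers.
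\end{proof}

\subsection{The kernel and Marchal's algorithm}\label{sec:Marchal}

From now on $\psi(q)=q^\alpha$ with $1<\alpha\le2$. We work with $\bC^\psi$, which is identified with the stable graph in Section~\ref{sec:ident}. Here $F(q)=\theta q^{\alpha+1}$ and $(-1)^{d-1}\psi^{(d-1)}(q)=\alpha w_{d-1}q^{\alpha+1-d}$ for $d\ge3$. For $z\ge0$,
\begin{equation}\label{eq:hankel}
\big\langle\sqrt{\psi'(q)}\,q^{-(\alpha+1)z}e^{F(q)}\big\rangle=\sqrt{\frac{2\pi}{\alpha+1}}\;\frac{\theta^z}{\Gamma(z+\half)}.
\end{equation}
To see this, bend the ends of the contour onto the rays $\arg q=\pm\pi/(\alpha+1)$; between the two contours the integrand decays faster than any power. Then substitute $x=F(q)$, for which $\sqrt{\psi'(q)}\,dq=dx/\sqrt{(\alpha+1)x}$, and apply Hankel's formula for $1/\Gamma$.

A \emph{history} $\omega$ consists of a kernel shape $G_0$ and $k$ moves, leading to shapes $G_1,\dots,G_k$. To name the edges, we identify $\sG_0$ with a fixed representative by a uniform isomorphism. Let $j$ be the number of lollipop moves, $n_i$ the number of leaves of $G_i$, $r$ the excess of $G_0$, and $m=r+k$. Each move adds $1$ to the number of edges minus the number of internal vertices. So $G_k$ has $|E|-v=m$, and $\sum_id_i=2|E|-n_k$ gives
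\begin{equation}\label{eq:weight}
(\alpha-1)|E|+\sum_i(d_i-1-\alpha)+n_k=(\alpha+1)m .
\end{equation}
The total weight of all the moves from $G_k$ is therefore $(\alpha+1)(m+\half)$.

On the trajectories with history $\omega$, the measure $\varrho_k$ is
\[
\frac{2^{-j}}{|\Aut(G_0)|}\prod_{e\in E(G_k)}d\ell_e\prod_{i=1}^kt_i^{n_i-n_{i-1}-1}dt_i,\qquad 0<t_1<\dots<t_k .
\]
Integrating out $t_1,\dots,t_{k-1}$ turns the last product into $t_k^{n_k-1}dt_k/(n_1\cdots n_{k-1})$. Insert $h^\psi$ in \eqref{eq:traj} and multiply by $t_k^{p_0}\prod_e\ell_e^{p_e}$, with non-negative integer exponents. The integral over $t_k$ gives $\Gamma(n_k+p_0)q^{-n_k-p_0}$, and the integral over $\ell_e$ gives $p_e!\,\psi'(q)^{-1-p_e}$. Write $p=\sum_ep_e$. By \eqref{eq:weight}, we can apply \eqref{eq:hankel} with $z=m+\beta p+p_0/(\alpha+1)$. We obtain
\begin{align}
\PP(\omega)&=\sqrt{\frac{2\pi}{\alpha+1}}\;\frac{2^{-j}\,w(G_k)}{|\Aut(G_0)|\,(\alpha+1)^m\,\Gamma(m+\half)}\cdot\frac{n_k!}{n_1\cdots n_k},\label{eq:history}\\
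\E\Big[t_k^{p_0}\prod_e\ell_e^{p_e}\,\Big|\,\omega\Big]&=\frac{\Gamma(n_k+p_0)}{\Gamma(n_k)}\,\theta^{\frac{p_0}{\alpha+1}}\,\gamma^p\prod_ep_e!\;\frac{\Gamma(m+\half)}{\Gamma\big(m+\half+\beta p+\frac{p_0}{\alpha+1}\big)}.\label{eq:moments}
\end{align}
For $k=0$ the same formulas hold with $p_0=0$ and without the factors involving the $n_i$.

\begin{proof}[Proof of the first part of Theorem~\ref{th:Marchal}]
Extend $\omega$ by one move and take the ratio in \eqref{eq:history}. The first three moves multiply $2^{-j}w(G_k)$ by $d-1-\alpha$, $\alpha-1$ and $(\alpha-1)/2$ respectively, and leave the last fraction unchanged. The fourth leaves $2^{-j}w(G_k)$ unchanged and multiplies the last fraction by $n_k+1$. In every case the denominator gains a factor $(\alpha+1)(m+\half)$.
\end{proof}

\begin{lem}\label{lem:scale}
Let $\bar n_k=k/\theta$. In probability, $t_k/\bar n_k^\theta\to1$, and the graph distance in $\sG_k$ between two given leaves, divided by $\alpha\bar n_k^\beta$, converges to their distance in $\bC^\psi$.
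\end{lem}

\begin{proof}
Work given $\mathsf K$, and let $X_k=n_k+1-(m+\half)/\theta$. The number of leaves increases by $2$ at the fourth move and by $1$ otherwise. So, given the past, $X_{k+1}$ has variance at most $1$ and mean
\[
X_k\Big(1+\frac1{(\alpha+1)(m+\half)}\Big).
\]
Since $2/(\alpha+1)<1$, we get $\E X_k^2=O(k)$, and hence $n_k/\bar n_k\to1$ in probability. The first claim follows from \eqref{eq:moments} with $p=0$ and $p_0=1,2$.

Fix an edge of some $\cG_{k_0}$, of length $\ell$. Suppose that it is divided into $l_k$ edges in $\sG_k$, and put $x_k=l_k/(\alpha\bar n_k^\beta)$. By \eqref{eq:moments}, the first two moments of $\ell$ given $\omega$ are $(1+o(1))x_k$ and $(1+o(1))x_k(x_k+o(1))$. So $(\ell-x_k)/(1+x_k)\to0$ in probability, that is, $x_k\to\ell$. The distance between two leaves is a minimum of finitely many sums of such lengths.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kernel}]
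The law of $\mathsf K$ is \eqref{eq:history} with $k=0$. Let
\[
\mathcal V(u)=\sum_{d\ge3}w_{d-1}\frac{u^d}{d!}=\frac{u^2}2-\frac{(1-u)^{\alpha+1}-1+(\alpha+1)u}{\alpha(\alpha+1)}.
\]
A kernel with excess $r$ and $v$ vertices has $r+v$ edges. So the sum of $w(K)/|\Aut(K)|$ over the kernels of excess $r$ is
\[
\sum_{v\ge0}(2r+2v-1)!!\,[u^{2r+2v}]\frac{\mathcal V(u)^v}{v!}=\frac{2^r\Gamma(r+\half)}{\sqrt\pi}\,[u^{2r}]\Big(1-\frac{2\mathcal V(u)}{u^2}\Big)^{-r-1/2}.
\]
This gives the law of $\mathsf r$.

The moves inside the complex part initially have weight $(\alpha+1)r$, and the others have weight $(\alpha+1)/2$. The first weight grows by $\alpha$ each time it is selected, and the total grows by $\alpha+1$ at each step. The mass of the complex part is the limit of its number of leaves divided by $t_k$. The last claim therefore follows from Lemma~\ref{lem:scale} and the urn limit in the appendix.
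\end{proof}

\subsection{The stable graph as a mixture}\label{sec:ident}

\begin{proof}[Proof of Theorem~\ref{th:mixture}(ii) and of the second part of Theorem~\ref{th:Marchal}]
Let $\alpha<2$.

\emph{Masses and surpluses.} By \eqref{eq:tau}, the sum $\sum_{c_j>1/u}c_j^2$ is almost surely of order $u^{\alpha-1}$ as $u\to\infty$. Since $\Psi(u)\ge u\big(e^{-1}\sum_{c_j>1/u}c_j^2-\tau\big)$, Grey's condition holds. Again by \eqref{eq:tau},
\[
Y_t=\lim_{\varepsilon\to0}\Big(\sum_{c_j>\varepsilon}c_j\ind{E_j\le t}-t\int_\varepsilon^\infty x\,\Pi(dx)\Big).
\]
By the marking theorem, the pairs $(E_j,c_j)$ form a Poisson process of intensity $e^{-xs}ds\,\Pi(dx)$. The process $\xi$ is the same functional of its jumps, whose intensity is $ds\,\Pi(dx)$, and the exponential tilt defining $\tilde\xi$ multiplies this intensity by $e^{-xs}$. So $Y$ and $\tilde\xi$ have the same law. Thus the masses and surpluses of $\bC^\psi$ and of the stable graph have the same joint law.

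\emph{The components.} List the components $C_i$ of $\bC^\psi$ as follows: first the complex ones, in uniform random order, and then the others in order of creation. Let $M_i$ and $s_i$ be their masses and surpluses, and let $n_{i,k}$ be the number of leaves of $\sG_k$ in $C_i$. Let $\mathcal A$ be the $\sigma$-field generated by the $s_i$ and the $n_{i,k}$.

The weight $w/|\Aut|$ factorises over ordered components, up to the factorial of their number. So, given their number and their surpluses, the components of $\mathsf K$ are independent with laws proportional to $w/|\Aut|$. Once the $i$th component exists, the moves inside it have total weight
\[
W_{i,k}=(\alpha+1)(s_i-1)+\alpha n_{i,k},
\]
which does not depend on its shape. Hence, given $\mathcal A$, the successive shapes of the different components are independent copies of the chains in Theorem~\ref{th:GHS}. Each chain runs forever, since $M_i>0$. Their limits $\cG^{(i)}$ are, given $\mathcal A$, independent copies of $\cG^{s_i}$.

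We have $n_{i,k}/t_k\to M_i$ almost surely. By Lemma~\ref{lem:scale}, $n_{i,k}/\bar n_k^\theta\to M_i$ in probability, so $M_i$ is $\mathcal A$-measurable. This convergence is almost sure, because from the creation of the component onwards
\[
W_{i,k}\prod_{l<k}\Big(1+\frac\theta{\mathsf r+l+1/2}\Big)^{-1}
\]
is a non-negative martingale.

Since $\theta(1-1/\alpha)=\beta$, the $i$th component of $\sG_k$, rescaled as in Theorem~\ref{th:Marchal}, converges almost surely to $\cG^{(i)}$ with distances multiplied by $M_i^{1-1/\alpha}$ and measure multiplied by $M_i$. By Lemma~\ref{lem:scale}, the leaves have the same mutual distances in this limit as in $C_i$. In both spaces they are dense and their empirical measures converge to the normalised mass measure. So the limit is $C_i$. Given the masses and surpluses, the components of $\bC^\psi$ thus have the law described in Section~\ref{sec:stable}.
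\end{proof}

\subsection{The stable line-breaking construction}

\begin{proof}[Proof of Theorem~\ref{th:LBstable}]
List the edge-lengths of $\mathcal H_k$ and the atoms of $\eta_k$, and divide them by their sum $\gamma R_m$. The coordinates of this vector correspond to the moves, with $\circ$ for the lollipop and $*$ for the single edge. We prove by induction that, given the history:
\begin{itemize}
\item the vector is Dirichlet, with parameters equal to the weights of the moves divided by $\alpha-1$;
\item it is independent of $(R_l)_{l\ge m}$, which has its unconditional law.
\end{itemize}
The parameters add up to $A_m=(m+\half)/\beta$. The claim holds for $k=0$ by construction. We use the facts (D1)--(D3) of the appendix for the induction step.

By (D1), step 1 selects a move with probability proportional to its weight and adds $1$ to its parameter. By (D2), a selected edge, whose parameter is now $2$, is split into two edges of parameter $1$. Likewise a selected $\circ$, whose parameter is now $\frac32$, is split into a loop of parameter $1$ and an atom of parameter $\half$. The total parameter is $A_m+1$.

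Step 3 multiplies this vector by $B_m$ and appends $1-B_m$ times a Dirichlet vector of total parameter $2/(\alpha-1)$. The variable $B_m$ is independent of $(R_l)_{l>m}$. By (D3), the result is Dirichlet and independent of $(R_l)_{l>m}$.

It remains to check the parameters after merging atoms. The new edge has parameter $1$, and a new vertex has parameter $\frac{2-\alpha}{\alpha-1}$. A selected vertex, or a selected $*$, has gained $1+\frac{2-\alpha}{\alpha-1}=\frac1{\alpha-1}$. In all cases $*$ gains a further $\frac1{\alpha-1}$. These are the required values, which completes the induction.

The history therefore has the law given by Theorem~\ref{th:Marchal}. Given the history, the edge-lengths have mixed moments
\[
\gamma^p\,\E[R_m^p]\,\frac{\Gamma(A_m)}{\Gamma(A_m+p)}\prod_ep_e!=\gamma^p\,\frac{\Gamma(m+\half)}{\Gamma(m+\half+\beta p)}\prod_ep_e!,
\]
which agree with \eqref{eq:moments}. These moments determine the law, since the moment generating function is finite. Finally, the history and the edge-lengths at step $k$ determine $(\mathcal H_0,\dots,\mathcal H_k)$ in the same way as they determine $(\cG_0,\dots,\cG_k)$.
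\end{proof}

\section{Appendix: distributions and an urn model}

\textbf{Dirichlet laws.} A coordinate with parameter $0$ is equal to $0$. The following facts are immediate from the density and from the representation by independent gamma variables.
\begin{itemize}
\item[(D1)] A size-biased pick from $\mathrm{Dir}(a_1,\dots,a_l)$ selects $i$ with probability proportional to $a_i$. Given this, the vector is Dirichlet with $a_i$ replaced by $a_i+1$.
\item[(D2)] Merging coordinates adds their parameters. Splitting a coordinate of parameter $a+a'$ by an independent $\mathrm{Beta}(a,a')$ variable gives coordinates of parameters $a$ and $a'$.
\item[(D3)] If $X\sim\mathrm{Dir}(\mathbf a)$, $X'\sim\mathrm{Dir}(\mathbf a')$ and $B\sim\mathrm{Beta}(\sum a_i,\sum a_i')$ are independent, then $(BX,(1-B)X')\sim\mathrm{Dir}(\mathbf a,\mathbf a')$.
\end{itemize}

\textbf{Mittag-Leffler laws.} For $0<x<1$ and $y>0$, the law $\mathrm{ML}(x,y)$ is determined by its $p$th moments
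\[
\frac{\Gamma(y)\,\Gamma(y/x+p)}{\Gamma(y/x)\,\Gamma(y+xp)}.
\]
Comparing moments shows that the independent product $\mathrm{ML}(x,y+1)\cdot\mathrm{Beta}(y/x+1,1/x-1)$ has law $\mathrm{ML}(x,y)$. Since $1/\beta-1=2/(\alpha-1)$, the chain $(R_m)$ exists by Kolmogorov's theorem.

\textbf{A triangular urn} \cite[Theorem 5.7]{GHS}. Start with red weight $x>0$ and black weight $y>0$. Drawing red adds $\alpha$ to red and $1$ to black, and drawing black adds $\alpha+1$ to black. The red weight after $k$ draws, divided by $\alpha k^\theta$, converges almost surely. The limit is distributed as the independent product $\mathrm{Beta}\big(\frac x\alpha,\frac y\alpha\big)\cdot\mathrm{ML}\big(\theta,\frac{x+y}{\alpha+1}\big)$.

\begin{thebibliography}{99}
\bibitem{ABG10} L. Addario-Berry, N. Broutin and C. Goldschmidt, Critical random graphs: limiting constructions and distributional properties, \emph{Electron. J. Probab.} 15 (2010).
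\bibitem{ABG12} L. Addario-Berry, N. Broutin and C. Goldschmidt, The continuum limit of critical random graphs, \emph{Probab. Theory Related Fields} 152 (2012).
\bibitem{A91} D. Aldous, The continuum random tree I, \emph{Ann. Probab.} 19 (1991).
\bibitem{A97} D. Aldous, Brownian excursions, critical random graphs and the multiplicative coalescent, \emph{Ann. Probab.} 25 (1997).
\bibitem{AL} D. Aldous and V. Limic, The entrance boundary of the multiplicative coalescent, \emph{Electron. J. Probab.} 3 (1998).
\bibitem{AP} D. Aldous and J. Pitman, A family of random trees with random edge lengths, \emph{Random Structures Algorithms} 15 (1999).
\bibitem{BDHS} S. Bhamidi, S. Dhara, R. van der Hofstad and S. Sen, Universality for critical heavy-tailed network models: metric structure of maximal components, \emph{Electron. J. Probab.} 25 (2020).
\bibitem{BHS} S. Bhamidi, R. van der Hofstad and S. Sen, The multiplicative coalescent, inhomogeneous continuum random trees, and new universality classes for critical random graphs, \emph{Probab. Theory Related Fields} 170 (2018).
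\bibitem{BR} A. Blanc-Renaudie, Limit of connected multigraph with fixed degree sequence, arXiv:2112.07725.
\bibitem{BDW1} N. Broutin, T. Duquesne and M. Wang, Limits of multiplicative inhomogeneous random graphs and L\'evy trees: the continuum graphs, \emph{Ann. Appl. Probab.} 32 (2022); arXiv:1804.05871.
\bibitem{BDW2} N. Broutin, T. Duquesne and M. Wang, Limits of multiplicative inhomogeneous random graphs and L\'evy trees: limit theorems, \emph{Probab. Theory Related Fields} 181 (2021); arXiv:2002.02769.
\bibitem{CKG} G. Conchon-Kerjan and C. Goldschmidt, The stable graph: the metric space scaling limit of a critical random graph with i.i.d.\ power-law degrees, \emph{Ann. Probab.} 51 (2023); arXiv:2002.04954.
\bibitem{DW} T. Duquesne and M. Winkel, Growth of L\'evy trees, \emph{Probab. Theory Related Fields} 139 (2007).
\bibitem{FSS} P. Flajolet, B. Salvy and G. Schaeffer, Airy phenomena and analytic combinatorics of connected graphs, \emph{Electron. J. Combin.} 11 (2004).
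\bibitem{GH} C. Goldschmidt and B. Haas, A line-breaking construction of the stable trees, \emph{Electron. J. Probab.} 20 (2015).
\bibitem{GHS} C. Goldschmidt, B. Haas and D. S\'enizergues, Stable graphs: distributions and line-breaking construction, \emph{Ann. H. Lebesgue} 5 (2022); arXiv:1811.06940, whose numbering we follow.
\bibitem{GHi} C. Goldschmidt and L. Hill, The stable trees revisited, arXiv:2512.17533.
\bibitem{HS} W. Hu and W. Sun, Perron--Wright asymptotics and critical component processes for inhomogeneous random graphs, arXiv:2610.23003.
\bibitem{JKLP} S. Janson, D. E. Knuth, T. \L uczak and B. Pittel, The birth of the giant component, \emph{Random Structures Algorithms} 4 (1993).
\bibitem{Marchal} P. Marchal, A note on the fragmentation of a stable tree, \emph{Fifth Colloquium on Mathematics and Computer Science}, DMTCS Proc. (2008).
\bibitem{PR} \'E. de Panafieu and V. Ravelomanana, Analytic description of the phase transition of inhomogeneous multigraphs, arXiv:1409.8424.
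\bibitem{Sellke} T. Sellke, On the asymptotic distribution of the size of a stochastic epidemic, \emph{J. Appl. Probab.} 20 (1983).
\bibitem{Wang} M. Wang, Stable trees as mixings of inhomogeneous continuum random trees, \emph{Stochastic Process. Appl.} (2024).
\end{thebibliography}

\end{document}
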